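# Genuine Goodwillie calculus for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact Lie group G we construct a Taylor tower for functors of pointed G-spaces whose first stage is genuine stabilization. We classify its homogeneous functors: those of degree n correspond to Σₙ-free genuine G×Σₙ-spectra. We compute the derivatives of the identity functor. We prove that the tower of the identity converges on all finite complexes with simply connected fixed sets if and only if the identity component of G is a torus.

## 1. Introduction

### Previous results

Goodwillie [G] approximates a homotopy functor by a tower whose n-th layer is classified by a spectrum with Σₙ-action. Applied to G-spaces, his construction produces only naive G-spectra. The following was known about a genuine version.

* **Degree one.** Blumberg [B] characterized the functors that represent genuine homology theories, for compact Lie groups, and asked whether this is relevant to an equivariant calculus. Dotto and Moi [DM] characterized them for finite groups by means of cubes indexed by G-sets, and proposed a theory of higher excision.
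* **Finite groups.** Dotto [D] constructed J-excisive approximations for finite G-sets J, with degree measured by the number of orbits of J. He described the layers of the identity in terms of partition complexes and proved convergence. He classified only the *strongly* homogeneous functors, by G-spectra with naive Σₙ-action, and left the general classification open.
* **Parametrised calculus.** Hilman and Linskens [HL] constructed excisive approximations for parametrised posets and analysed the linear case. They note that their results do not apply to general compact Lie groups.

To my knowledge, no genuine Goodwillie tower with a classification of all its layers was known, even for finite groups, and none beyond degree one was known for groups of positive dimension.

### Results

Let G be a compact Lie group. All subgroups are closed. Let $\mathcal W_H$ be the ∞-category of finite pointed H-CW complexes.

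A *G-functor* F is a family of reduced functors from $\mathcal W_H$ to pointed H-spaces, for H≤G, coherently compatible with restriction and conjugation. A *stable G-functor* takes values in genuine H-spectra instead. Let $\mathcal P_H$ be the family of proper subgroups of H, and put
$$F^H(X)=F(X)^H,\qquad M_HF(X)=\mathrm{Map}^H_*(E\mathcal P_{H+},F(X)).$$

Take $X\in\mathcal W_H$ and attaching maps to X for r≥1 cells $H/K_i\times D^{m_i}$. The associated *cell cube* $\mathcal X$ sends $S\subset[r]=\{1,\dots,r\}$ to X with the cells $i\in S$ attached. Its *type* is $T=\coprod_i H/K_i$. Its *weight* is the number of points $|T|\in\mathbb N\cup\{\infty\}$.

**Definition.** F is *n-excisive* if, for every H≤G and every cell cube $\mathcal X$ in $\mathcal W_H$ of weight greater than n, the (r+1)-cube $F^H(\mathcal X)\to M_HF(\mathcal X)$ is cartesian.

For the trivial group this is Goodwillie's definition.

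**Theorem A.** *The inclusion of n-excisive G-functors has a left exact left adjoint $P_n$. It commutes with restriction to subgroups, and with $\Omega^V$ for every representation V.*

*If G is finite, then F is n-excisive if and only if it sends strongly cocartesian T-cubes to cartesian T-cubes, for all H≤G and all finite H-sets T with |T|>n.*

Call F *n-homogeneous* if it is n-excisive and $P_{n-1}F\simeq *$. Let $\mathcal G_n$ be the family of subgroups of G×Σₙ that meet Σₙ trivially. A genuine G×Σₙ-spectrum A is *Σₙ-free* if $E\mathcal G_{n+}\wedge A\simeq A$. For such A put
$$\Lambda_nA(X)=(A\wedge X^{\wedge n})^{\Sigma_n}.$$

**Theorem B.** *For n≥1, the functor $A\mapsto\Omega^\infty\Lambda_nA$ is an equivalence from Σₙ-free genuine G×Σₙ-spectra to n-homogeneous G-functors. Every G-functor F has Σₙ-free derivatives $\partial_nF$ and natural fibre sequences*
$$P_nF\to P_{n-1}F\to\Omega^\infty\Sigma\Lambda_n\partial_nF .$$

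For n=1 we recover the functors $\Omega^\infty(A\wedge X)$ of [B, DM]. The norm $\Omega^\infty\Sigma^\infty X^{\wedge T}$ is homogeneous of degree |T|.

Let I be the identity functor. Put $\Theta_1=S^0$. For n≥2 let $\Theta_n=S^1\wedge\Pi_n^\diamond$, where $\Pi_n^\diamond$ is the unreduced suspension of the poset of proper nontrivial partitions of [n]. Let G act trivially on $\Theta_n$, and write $(-)^\vee$ for the genuine Spanier–Whitehead dual.

**Theorem C.** *There is an equivalence $\partial_nI\simeq E\mathcal G_{n+}\wedge\Theta_n^\vee$ of genuine G×Σₙ-spectra.*

For the trivial group this is due to Johnson [J] and Arone–Mahowald [AM].

**Theorem D.** *If the identity component of G is a torus, then $X\to\lim_nP_nI(X)$ is a G-equivalence for every $X\in\mathcal W_G$ with simply connected fixed sets. Otherwise it fails to be one for some finite complexes with arbitrarily highly connected fixed sets.*

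Our degree counts points rather than orbits, so for finite G the tower differs from Dotto's. Theorem B is not a classification of his J-homogeneous functors. We do not treat the chain rule or operad structures.

## 2. Conventions

We work with ∞-categories. Formally, a G-functor is a natural transformation between functors $\mathrm{Orb}_G^{op}\to\mathrm{Cat}_\infty$. Equivalently, it is a fibrewise reduced functor $(H,X)\mapsto F^H(X)$ from the total category of the $\mathcal W_H$ to pointed spaces. G-functors and stable G-functors form presentable categories, with pointwise limits and colimits. We write nat for the mapping spectrum of stable functors.

The word *ordinary* refers to Goodwillie's calculus [G], [HA, §6.1], with approximations $P_m^{ord}$. Closed subgroups satisfy the descending chain condition, so we may induct on them.

We use the following standard facts; see [LMS, I].

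**(F1)** Restrictions and smash products of finite complexes have finite homotopy type. So do smash powers $X^{\wedge n}$ and their fat diagonals $\Delta$, as H×Σₙ-spaces.

**(F2)** Restriction from G-functors to H-functors has a left adjoint $G_+\wedge_H-$. The functor $(G_+\wedge_HF)^L$ is a colimit, indexed by the space $(G/H)^L$, of functors $F^{L'}$ transported along conjugations $L\cong L'\le H$. The same holds for geometric fixed points of stable functors.

**(F3)** By the Wirthmüller isomorphism, induction and coinduction of spectra agree up to a representation sphere. Consequently Σₙ-fixed points commute with induction from H×Σₙ to G×Σₙ. So $\Lambda_n$ commutes with colimits, restriction and induction.

**(F4)** The members of $\mathcal G_n$ are the graphs $\Gamma_T\le H\times\Sigma_n$ of the n-element H-sets T, for H≤G. Their orbits generate the Σₙ-free spectra. If B is Σₙ-free, then
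$$\Phi^H(B^{\Sigma_n})\simeq\bigoplus_{[T],\ |T|=n}(\Phi^{\Gamma_T}B)_{h\mathrm{Aut}_H(T)}.$$
Indeed, $\widetilde E\mathcal P_H\wedge B$ is concentrated at the pairwise incomparable classes $(\Gamma_T)$, whose Weyl groups in H×Σₙ are the groups $\mathrm{Aut}_H(T)$.

## 3. Weighted calculus for one group

Fix H. In this section φ and ψ are reduced functors from $\mathcal W_H$ to nonequivariant pointed spaces. Lemmas 3.1, 3.3 and 3.4 hold equally for functors to spectra. We extend functors to infinite complexes by filtered colimits.

A map φ→ψ has *degree ≤n* if $\varphi\mathcal X\to\psi\mathcal X$ is cartesian for every cell cube $\mathcal X$ of weight >n. A functor φ has degree ≤n if φ→∗ does.

The condition extends by pasting cubes. It holds for every strongly cocartesian cube whose i-th initial edge attaches finitely many cells with orbits of cardinality at least $w_i$, provided $\sum w_i>n$. In particular, degree ≤n implies ordinary n-excision. Also, degree ≤n is preserved by precomposition with $-\wedge Y$ for finite Y.

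**Lemma 3.1.** *There is a left exact localization $p_n$ onto the functors of degree ≤n, and it preserves filtered colimits. A map φ→ψ has degree ≤n if and only if $\varphi\simeq p_n\varphi\times_{p_n\psi}\psi$.*

*Proof.* We adapt [G] and [R]. For $T=\coprod_{i=1}^rH/K_i$ and $U\subset[r]$, let $T_U$ be the union of the orbits indexed by U. Let $ST_U$ be the cofibre of $T_{U+}\to S^0$. Define
$$t_T\varphi(X)=\lim_{\emptyset\ne U\subset[r]}\varphi(X\wedge ST_U).$$
There is a natural map $\varphi\to t_T\varphi$. There are countably many types T with |T|>n. List them so that each occurs infinitely often, and let $p_n\varphi$ be the colimit obtained by applying the $t_T$ in turn. Then $p_n$ commutes with finite limits, filtered colimits and precomposition with $-\wedge Y$.

Let $\mathcal X$ be a cell cube of type T. Form $\mathcal Y(S,U)$ from $\mathcal X(S)$ by attaching $H/K_i\times\mathrm{Cone}(B_i)$ along $H/K_i\times B_i$ for each $i\in U$. Here $B_i=D^{m_i}$ if $i\in S$, and $B_i=S^{m_i-1}$ otherwise. Coning the characteristic maps gives a natural factorization
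$$\mathcal X(S)\to\mathcal Y(S,U)\to\mathcal X(S)\wedge ST_U.$$
For $i\in U$, the map $\mathcal Y(S,U)\to\mathcal Y(S\cup\{i\},U)$ is an equivalence. So $\varphi\mathcal X\to t_T\varphi\mathcal X$ factors through the cartesian cube $\lim_{U\neq\emptyset}\varphi\mathcal Y(-,U)$. Hence $p_n\varphi$ has degree ≤n.

Suppose φ→ψ has degree ≤n and |T|>n. Then $\varphi\simeq t_T\varphi\times_{t_T\psi}\psi$, and $t_T\varphi\to t_T\psi$ again has degree ≤n. Iterating gives the stated pullback. The converse follows by base change.

In particular, $p_n$ fixes functors of degree ≤n. Since $p_nt_T\simeq t_Tp_n$, it inverts $\varphi\to t_T\varphi$ for |T|>n, and hence inverts $\varphi\to p_n\varphi$. So it is a localization. ∎

Put $c_K=H_+\wedge_K\widetilde E\mathcal P_K$. Its L-fixed points are equivalent to $\mathrm{Iso}_H(H/L,H/K)_+$.

**Lemma 3.2.** *Let λ be a colimit-preserving functor from pointed H-spaces to spectra. If $\lambda(c_K)=0$ for every K such that $Y^K$ is not contractible, then λ(Y)=0.*

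*Proof.* By Zorn's lemma there is a maximal family $\mathcal F$ with $\lambda(E\mathcal F_+\wedge Y)=0$. Suppose K is minimal outside $\mathcal F$, and adjoin its conjugacy class. The resulting cofibre has contractible fixed sets away from (K), and is contractible if $Y^K$ is. On spaces with contractible fixed sets away from (K), the object $c_K$ corepresents the conservative functor $(-)^K$. So $c_K$ generates these spaces under colimits. Thus λ kills the cofibre, contradicting maximality. ∎

Let $d^r\varphi$ be the spectrum-valued multilinearization of the ordinary r-th cross effect of φ. It preserves colimits in each variable. For $T=\coprod_{i=1}^r H/K_i$ define
$$\delta_T\varphi=d^r\varphi(c_{K_1},\dots,c_{K_r}).$$
The functor $\delta_T$ preserves finite limits and filtered colimits. On spectrum-valued functors it preserves all colimits, and $\delta_T\Omega^\infty=\delta_T$.

If φ has degree ≤n and |T|>n, then the cross effect vanishes on spaces induced from $K_1,\dots,K_r$. In particular $\delta_T\varphi=0$.

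**Lemma 3.3.** *A map α is a $p_n$-equivalence if and only if $\delta_T\alpha$ is an equivalence for all T with |T|≤n.*

*Proof.* Let |T|≤n<|J|. Since $c_K\wedge Y\simeq c_K\wedge Y^K$, we have
$$\delta_Tt_J\varphi\simeq\delta_T\varphi\wedge\lim_{U\neq\emptyset}\Sigma^\infty\big((SJ_U)^{\wedge T}\big)^H .$$
Consider the total cofibre of the cube $U\mapsto((SJ_U)^{\wedge T})^H$. A non-base point would be an H-map $T\to SJ$ whose image meets every open equivariant 1-cell. This is impossible because |T|<|J|. So the cube is stably cartesian, and $\delta_T\varphi\simeq\delta_Tt_J\varphi$. Hence $\delta_T\varphi\simeq\delta_Tp_n\varphi$, which proves "only if".

Conversely, suppose $\delta_T\alpha$ is an equivalence for |T|≤n. Then $\delta_Tp_n\alpha$ is an equivalence for all T. By Lemma 3.2, applied in each variable, every $d^rp_n\alpha$ is an equivalence. A map of reduced, ordinarily n-excisive functors with this property is an equivalence, by Goodwillie's delooping and classification theorems. ∎

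**Lemma 3.4.** *Let K be a proper subgroup of H, and let α be a $p_n$-equivalence of functors on $\mathcal W_K$, with n≥0. Then $\alpha\circ\mathrm{res}^H_K$ is a $p_{n+1}$-equivalence.*

*Proof.* Let |T|≤n+1. The space $\mathrm{res}\,c_{K_i}$ has non-contractible fixed points only at subgroups $L_i\le K$ that are H-conjugate to $K_i$. For any such choice,
$$\sum_i|K/L_i|=|T|/|H/K|<n+1.$$
Apply Lemma 3.2 in each variable to the cofibre of $d^r\alpha$, and use Lemma 3.3. ∎

We also need two nonequivariant facts. Let ψ be a functor from r-tuples of finite pointed spaces to pointed spaces, with ψ(∗,…,∗)=∗. For $\emptyset\ne S\subset[r]$, let $\psi_S$ be its cross effect in the variables S, with the other variables set to ∗. Let $\delta_S\psi$ be the coefficient spectrum of the multilinearization of $\psi_S$, and write $\delta=\delta_{[r]}$. For $\psi(A_1,\dots,A_r)=\varphi(\bigvee_i c_{K_i}\wedge A_i)$ we have $\delta_S\psi=\delta_{T_S}\varphi$.

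**Lemma 3.5.**

(a) *If ψ→ψ′ induces an equivalence on $\delta_S$ for all proper S, then $\delta\psi\simeq\delta\psi'\times_{\delta\Sigma^\infty\psi'}\delta\Sigma^\infty\psi$.*

(b) *Consider the natural maps*
$$\delta\psi\simeq\Sigma^k\delta\Omega^k\psi\to\delta\Sigma^\infty\Sigma^k\Omega^k\psi,\qquad k\ge1,$$
*from a constant tower to the tower defined by evaluation. Their kernels and cokernels on homotopy groups are killed by the $2^r$-fold transition maps.*

*Proof.* (a) We use the Blakers–Massey theorem of [ABFJ]. It says that in a pushout of an ordinary $P_a$-equivalence and an ordinary $P_b$-equivalence of space-valued functors, the cartesian gap map is a $P_{a+b+1}$-equivalence.

Apply $P_1^{ord}$ in each variable to ψ and ψ′. This does not change any $\delta_S$ of these functors, of their cofibre C, or of suspensions of any of them. As functors on the product category, they now have ordinary derivatives that are sums of the $\delta_S$, since a repeated variable contributes zero. So ψ→ψ′ is a $P^{ord}_{r-1}$-equivalence.

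The theorem shows that δψ→δψ′→δC is a fibre sequence. It also shows that $\Sigma^jC\to\Omega\Sigma^{j+1}C$ is a $P^{ord}_{2r-1}$-equivalence for all j≥0. Thus $\delta C\simeq\delta\Sigma^\infty C$, which proves (a).

(b) The loop functor χ=Ωψ splits as the product of its cross effects $\chi_S$. Put j=k−1, and filter $\Sigma^\infty\Sigma^k\prod_S\Omega^j\chi_S$ by the number of non-base coordinates. There are fewer than $2^r$ stages, and the transition maps preserve them.

In the first stage only S=[r] contributes to δ. By (a), applied to $\Omega^j\chi_{[r]}\to *$, our map identifies δψ with this contribution.

The other filtration quotients are sums of smash products with q≥2 factors. On each, the transition map factors through the diagonal $S^1\to S^q$, so it is null. The claim follows. ∎

## 4. The tower

For a left exact localization q, call a map φ→ψ *q-local* if $\varphi\simeq q\varphi\times_{q\psi}\psi$. These are exactly the maps right orthogonal to the q-equivalences.

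**Proposition 4.1.** *For each H≤G let $q_H$ be an accessible left exact localization of the reduced functors on $\mathcal W_H$, compatibly with conjugation. There is a left exact localization Q of G-functors, commuting with restriction, such that:*

* *α is a Q-equivalence if and only if each $\alpha^H$ is a $q_H$-equivalence;*
* *F is Q-local if and only if each $F^H\to M_HF$ is $q_H$-local.*

*In particular,*
$$(QF)^H\simeq q_HF^H\times_{q_HM_HQF}M_HQF.\tag{1}$$

*Proof.* The stated equivalences are the maps inverted by a colimit-preserving, left exact functor to a presentable category. So they are the equivalences of a left exact localization Q [HTT, §5.5.4 and 6.2.1.1]. Restriction preserves them, and so does induction, by (F2). Hence restriction preserves local objects and commutes with Q.

Let F be local, and restrict it to H. Let ℓ be the left adjoint of $F\mapsto F^H$ on H-functors. It is Kan extension from a full subcategory, so $(\ell\varphi)^H\simeq\varphi$. For a $q_H$-equivalence α, form the pushout product of ℓα with $E\mathcal P_{H+}\to S^0$. This map is an equivalence at proper subgroups, and is α at H. So it is a Q-equivalence. By adjunction, $F^H\to M_HF$ is right orthogonal to α, and so is $q_H$-local.

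Conversely, suppose every $F^H\to M_HF$ is $q_H$-local. Then F and QF both satisfy the pullback formula (1). Since $M_H$ depends only on proper subgroups, induction on H shows that F→QF is an equivalence. ∎

Take $q_H=p_n$ and call the result $P_n$. By Lemma 3.1, its local objects are the n-excisive functors. Call its equivalences *n-equivalences*. They are detected by the spectra $\delta_TF^H$ with |T|≤n.

The functor $S^V\wedge-$ preserves n-equivalences, so $\Omega^V$ preserves n-excisive functors. Also, $(\Omega^VF)^H$ is a finite limit of functors $F^K\circ\mathrm{res}$. So $\Omega^V$ preserves n-equivalences, by Lemma 3.4. Thus $P_n\Omega^V\simeq\Omega^VP_n$. This proves the first part of Theorem A.

## 5. Stable functors

Define two localizing subcategories of stable G-functors:

* $\mathrm{Pol}_n$ consists of those E for which every $\Phi^HE$ has degree ≤n;
* $\mathcal N_n$ consists of those E for which every $p_n\Phi^HE$ vanishes.

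By (F2), both are preserved by induction.

**Lemma 5.1.** *Let A be Σₙ-free.*

(a) *For a cell cube $\mathcal X$ in $\mathcal W_H$ of weight >n, the total cofibre of $\Lambda_nA(\mathcal X)$ lies in the thick subcategory generated by spectra induced from proper subgroups. In particular, $\Lambda_nA\in\mathrm{Pol}_n$.*

(b) *The functor $X\mapsto(A\wedge\Delta)^{\Sigma_n}$, where $\Delta\subset X^{\wedge n}$ is the fat diagonal, lies in $\mathrm{Pol}_{n-1}$.*

(c) *$\delta_T\Phi^H\Lambda_nA$ is $\Phi^{\Gamma_T}A$ if |T|=n, and is zero otherwise.*

*Proof.* A non-base point of the total cofibre of $\mathcal X^{\wedge n}$ is an n-tuple that meets each attached open cell. If its stabilizer in H×Σₙ surjected onto H, its set of entries would be H-invariant. That set would then have more than n elements, which is impossible. So this finite complex has only cells induced from subgroups K×Σₙ with K proper in H. Now (F3) gives (a). The same count gives (b), because a point of Δ has at most n−1 distinct entries.

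By (F4),
$$\Phi^H\Lambda_nA(X)\simeq\bigoplus_{[T'],\,|T'|=n}\big(\Phi^{\Gamma_{T'}}A\wedge(X^{\wedge T'})^H\big)_{h\mathrm{Aut}_H(T')}.\tag{2}$$
For $T'=\coprod_j H/K_j'$ we have $(X^{\wedge T'})^H=\bigwedge_jX^{K'_j}$. Applying $\delta_T\Sigma^\infty$ to this functor gives $\Sigma^\infty\mathrm{Iso}_H(T',T)_+$. This proves (c). ∎

For a nonempty finite H-set T, let $h_T$ be the stable H-functor $X\mapsto\Sigma^\infty X^{\wedge T}$. Using such functors as generators follows the nonequivariant approach of Dwyer–Rezk; see [AC].

**Proposition 5.2.** *The functor $\Lambda_n$ is fully faithful. The category $\mathrm{Pol}_n$ is generated by the compact objects $G_+\wedge_Hh_T$ with |T|≤n. Every $E\in\mathrm{Pol}_n$ fits in a cofibre sequence $\Lambda_nA\to E\to E'$ with $E'\in\mathrm{Pol}_{n-1}$.*

*Proof.* The projections give an equivalence from $\Sigma^\infty X^{\times T}$ to the indexed sum of the $h_S$, over nonempty subsets S⊂T. Indeed, on geometric fixed points this is the usual stable splitting of a product. Since $X^{\times T}=\mathrm{Map}_*(T_+,X)$, the Yoneda lemma gives
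$$E(T_+)^H\simeq\bigoplus_{[S]}\mathrm{nat}_{H_S}(h_S,E),\tag{3}$$
where S runs over H-orbits of nonempty subsets and $H_S$ is the stabilizer. In particular $h_T$ is compact.

The diagonal maps $\mathrm{Surj}([n],T)_+\wedge X^{\wedge T}\to X^{\wedge n}$ induce maps
$$\kappa_T:(B\wedge\mathrm{Surj}([n],T)_+)^{H\times\Sigma_n}\to\mathrm{nat}_H(h_T,\Lambda_nB).$$
Under (3), the sum of the $\kappa_S$ is the decomposition of $(B\wedge T^n_+)^{H\times\Sigma_n}$ according to the image of a tuple. Hence every $\kappa_T$ is an equivalence.

Suppose |T|=n. Then $O=\mathrm{Surj}([n],T)$ is the finite orbit $(H\times\Sigma_n)/\Gamma_T$, so $O_+$ is self-dual. We have $\Lambda_n(O_+^\vee)\simeq h_T$, and $\kappa_T$ is the map induced by $\Lambda_n$ on maps from $O_+^\vee$ to B. By (F3) and (F4), $\Lambda_n$ is fully faithful. If instead |T|>n, the source of $\kappa_T$ is zero. So $\mathrm{nat}(\Lambda_mA,\Lambda_nB)=0$ for m>n.

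Next suppose $E\in\mathrm{Pol}_n$ is right orthogonal to the proposed generators. By (3), applied to all subgroups, the H-spectrum $E(T_+)$ vanishes for |T|≤n. Suppose $\varphi=\Phi^HE$ is nonzero, and let r be its ordinary degree. Its r-th cross effect is then multilinear and nonzero. Evaluate this on r orbits with union T. If |T|≤n, the value is a retract of $\varphi(T_+)=0$. If |T|>n, it vanishes because φ has degree ≤n. This contradiction proves generation.

Finally, $\Lambda_n$ preserves compact objects, so its right adjoint ρ preserves colimits. Put $E'=\mathrm{cofib}(\Lambda_n\rho E\to E)$. This construction preserves colimits, kills the generators with |T|=n, and fixes those with |T|<n. So $E'\in\mathrm{Pol}_{n-1}$. ∎

The function spectrum out of $\widetilde E\mathcal P_H$ vanishes on spectra induced from proper subgroups, by (F3). Lemma 5.1(a) and Proposition 5.2 therefore give:
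$$E\in\mathrm{Pol}_n\ \Longrightarrow\ \mathrm{map}^H(\widetilde E\mathcal P_H,E(-))\text{ has degree}\le n.\tag{4}$$
This functor is the fibre of $E^H\to M_HE$. So $\Omega^\infty E$ is n-excisive.

**Proposition 5.3.** *The inclusion of $\mathrm{Pol}_n$ has a left adjoint $P_n$ with kernel $\mathcal N_n$. Moreover, $\mathrm{Pol}_n\cap\mathcal N_{n-1}$ is the essential image of $\Lambda_n$.*

*Proof.* A reduced functor $\varphi:\mathcal W_H\to\mathrm{Sp}$ determines a stable H-functor that vanishes on proper subgroups and has $\Phi^H=\varphi$. Let $i_H\varphi$ be its induction to G.

If E≠0, choose H minimal with $\Phi^HE\ne0$. Adjunction gives a nonzero map $i_H\Phi^HE\to E$. So the $i_H\varphi$ generate all stable G-functors, and those with $p_n\varphi=0$ generate $\mathcal N_n$. We also have
$$\mathrm{nat}(i_H\varphi,E)\simeq\mathrm{nat}\big(\varphi,\mathrm{map}^H(\widetilde E\mathcal P_H,E(-))\big).$$
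By (4), there are no nonzero maps from $\mathcal N_n$ to $\mathrm{Pol}_n$.

It follows that the objects E admitting a cofibre sequence N→E→E′, with $N\in\mathcal N_n$ and $E'\in\mathrm{Pol}_n$, form a localizing subcategory. It contains each $i_H\varphi$, by the map $i_H\varphi\to i_Hp_n\varphi$. This proves the first claim. The second follows from Lemma 5.1(c) and the cofibre sequence of Proposition 5.2. ∎

**Lemma 5.4.** *If $N\in\mathcal N_n$, with n≥0, then $N^H\to\Phi^HN$ is a $p_{n+1}$-equivalence for every H. In particular, $p_nN^H=0$.*

*Proof.* Induct on H. The fibre is $(E\mathcal P_{H+}\wedge N)^H$. By (F3), it is built by colimits from functors $(S^W\wedge N)^K\circ\mathrm{res}$, with K proper and W a K-representation. These are $p_{n+1}$-trivial, by the inductive hypothesis and Lemma 3.4. ∎

Thus $\Omega^\infty$ preserves both the local objects and the equivalences of $P_n$. Hence
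$$P_n\Omega^\infty\simeq\Omega^\infty P_n.\tag{5}$$
By adjunction, $\Sigma^\infty$ preserves $P_n$-equivalences.

## 6. Proof of Theorem B

Put $F'=P_{n-1}F$ and $N=\mathrm{fib}(\Sigma^\infty F\to\Sigma^\infty F')$. Then $N\in\mathcal N_{n-1}$. For each H consider the diagram
$$\begin{array}{ccccc}
F^H&\to&(\Omega^\infty\Sigma^\infty F)^H&\to&\Omega^\infty\Sigma^\infty(F^H)\\
\downarrow&&\downarrow&&\downarrow\\
F'^H&\to&(\Omega^\infty\Sigma^\infty F')^H&\to&\Omega^\infty\Sigma^\infty(F'^H),
\end{array}$$
in which the second horizontal maps pass to geometric fixed points.

Apply $\delta_T$ with |T|≤n. The right square becomes cartesian by Lemma 5.4. The outer rectangle becomes cartesian by Lemma 3.5(a), because a proper union of orbits of T has at most n−1 points. So the left square becomes cartesian.

By Lemma 3.3, left exactness of $P_n$, and (5), we obtain
$$P_nF\simeq F'\times_{\Omega^\infty P_n\Sigma^\infty F'}\Omega^\infty P_n\Sigma^\infty F.\tag{6}$$
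So $P_nF$ is the fibre of a natural map $F'\to\Omega^\infty\Sigma P_nN$. By Proposition 5.3, $P_nN\simeq\Lambda_n\partial_nF$ for a unique Σₙ-free spectrum $\partial_nF$. This is the required fibre sequence.

By (5), the functors $P_n\Sigma^\infty$ and $\Omega^\infty$ restrict to an adjunction between n-homogeneous functors and $\mathrm{Pol}_n\cap\mathcal N_{n-1}$. Its unit is an equivalence, by (6) with F′=∗. Its right adjoint is conservative, because Lemmas 5.4 and 5.1(c) give
$$\delta_T(\Omega^\infty\Lambda_nA)^H\simeq\Phi^{\Gamma_T}A\qquad(|T|=n).\tag{7}$$
So the adjunction is an equivalence. Propositions 5.2 and 5.3 complete the proof. ∎

## 7. Finite groups and equivariant cubes

Let G be finite and let T be a finite H-set. T-cubes, and cartesian T-cubes, are as in [DM]. A T-cube is *strongly cocartesian* if it is equivariantly left Kan extended from the subsets with at most one element; this is the singleton condition of [HL]. Concretely, there is an equivariant family of maps $X\to Y_t$, for t∈T, and $\mathcal X(S)$ is the pushout over X of the $Y_t$ with t∈S.

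Restricting such a cube to the H-invariant subsets gives an ordinary strongly cocartesian cube indexed by T/H. The edge for an orbit H/K attaches cells whose orbits have cardinality at least |H/K|. Every cell cube of type T arises in this way.

For any T-cube $\mathcal Z$, consider the restriction map
$$\operatorname*{holim}_{\emptyset\ne S\subset T}\mathcal Z(S)\to\operatorname*{holim}_{\emptyset\neq S\text{ invariant}}\mathcal Z(S).\tag{8}$$
Filter the Bousfield–Kan formula by the non-invariant chains of subsets. Each such chain has a proper stabilizer. So (8) is a finite composite of base changes of maps coinduced from proper subgroups.

We now prove the second part of Theorem A. Let $\mathcal X$ be strongly cocartesian with |T|>n.

If $E\in\mathrm{Pol}_n$, then $\Phi^H$ inverts (8) for $E\mathcal X$. So $\Phi^H$ kills the total fibre of $E\mathcal X$. The same argument applies to each subgroup of H, so $E\mathcal X$ is cartesian. By the fibre sequences of Theorem B, every n-excisive F sends $\mathcal X$ to a cartesian cube.

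Conversely, suppose F sends all these cubes to cartesian cubes. Assume inductively that $F\to P_nF$ is an equivalence at the proper subgroups of H. Then the square comparing (8) for $F\mathcal X$ with (8) for $P_nF\mathcal X$ is cartesian. Both T-cubes are cartesian, so $F^H\to(P_nF)^H$ has degree ≤n. It is also a $p_n$-equivalence, so it is an equivalence by Lemma 3.1. ∎

## 8. The derivatives of the identity

For stable E put $\partial_nE=\partial_n\Omega^\infty E$. Then $\Lambda_n\partial_nE$ is the fibre of $P_nE\to P_{n-1}E$. By Lemma 5.1(c), $\Phi^{\Gamma_T}\partial_nE\simeq\delta_T\Phi^HE$ for |T|=n.

Choose representations $V_1\subset V_2\subset\cdots$ exhausting a complete G-universe $\mathcal U$, with $V_1^G\neq0$. Below, V runs through this sequence. The stable functors $E_V=\Sigma^\infty\Sigma^V\Omega^V$ form a tower under evaluation. The units $\Omega^V\to\Omega^\infty\Sigma^\infty\Omega^V$ give compatible maps
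$$\theta_V:\partial_nI\simeq S^V\wedge\partial_n\Omega^V\to\partial_nE_V .$$
We compute the target tower and then show that it recovers $\partial_nI$.

**Step 1: the derivatives of $E_V$.** This is an equivariant form of the calculation for mapping spaces in [G]; compare [AC]. For Σₙ-free B put
$$R_nB(X)=(B\wedge X^{\wedge n}/\Delta)^{\Sigma_n}.$$
By Lemma 5.1(b), the fibre of $\Lambda_nB\to R_nB$ lies in $\mathrm{Pol}_{n-1}$. Since $R_nB(S_+)=0$ for |S|<n, equation (3) shows that $\mathrm{Pol}_{n-1}$ has no nonzero maps to $R_nB$. Therefore
$$\mathrm{nat}(E,R_nB)\simeq\mathrm{nat}(P_nE,R_nB)\simeq\mathrm{nat}(\Lambda_n\partial_nE,R_nB)\simeq\mathrm{map}(\partial_nE,B).$$
The Yoneda lemma now gives
$$\partial_nE_V\simeq\Theta_V^\vee,\qquad\text{where }\ \Theta_V=S^{-V}\wedge(S^V)^{\wedge n}/\Delta .$$
The transition maps are dual to those induced by the diagonals $S^W\to(S^W)^{\wedge n}$.

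**Step 2: the limit.** For n=1 we have $\Theta_V=S^0$, so let n≥2. The space $(S^V)^{\wedge n}/\Delta$ is the total cofibre of the diagram of diagonals $\lambda\mapsto S^{V\otimes\mathbb R^\lambda}$. Here λ runs over the partitions of [n], and $\mathbb R^\lambda$ is spanned by the blocks of λ. Collapsing every entry except the one-block partition gives compatible maps $\Theta_V\to\Theta_n$.

The fibre of this map has a finite filtration, compatible as V varies. Its quotients are induced from suspensions of spheres $S^{V\otimes\overline{\mathbb R}^\lambda}$, where λ has at least two blocks and $\overline{\mathbb R}^\lambda$ is the reduced permutation representation. Since $\mathcal U$ is complete, any graph subgroup that stabilizes λ has nonzero fixed vectors in $\mathcal U\otimes\overline{\mathbb R}^\lambda$. So the colimit of the fibres vanishes on restriction to any $\Gamma\in\mathcal G_n$.

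The fibres are compact, so each maps to zero at a later stage as a Γ-spectrum. Dually, $\Theta_n^\vee\to\{\partial_nE_V\}$ is a pro-equivalence of Γ-spectra.

**Step 3: comparison.** Fix $\Gamma=\Gamma_T\le H\times\Sigma_n$. We claim that the maps $\Phi^\Gamma\theta_V$ give a pro-isomorphism on homotopy groups.

As an H-representation, write $V=\mathbb R^k\oplus\bar V$ with $\bar V^H=0$. Let $D_nI$ be the fibre of $P_nI\to P_{n-1}I$. By (7) and naturality, $\Phi^\Gamma\theta_V$ is the composite of maps of towers
$$\delta_T(\Omega^{\bar V}D_nI)^H\to\delta_T(\Omega^{\bar V}I)^H\to\delta_T\Sigma^\infty\Sigma^k\Omega^k(\Omega^{\bar V}I)^H .$$
In the middle term we used that $I\to P_nI$ is an n-equivalence.

The second map is a pro-isomorphism by Lemma 3.5(b), which is natural and has a bound independent of the functor.

The first map has cofibre $\delta_T(\Omega^{\bar V}P_{n-1}I)^H$. By Theorem B, it suffices to show that $\delta_T(\Omega^{\bar V}\Lambda_mA)^H$ is pro-zero for m<n. This tower is $(S^{-\bar V}\wedge Y)^H$, where Y is the H-spectrum obtained by applying $\delta_T$ to the H-spectrum-valued functor $\Lambda_mA$.

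To compute Y, write $\bigvee_i c_{K_i}\wedge A_i$ as an indexed wedge over T. Its m-th smash power is a wedge indexed by maps [m]→T. The cross effect consists of the summands whose image meets every orbit. Since m<|T|, such an image is never H-invariant. Grouping the summands by their image shows that Y is a finite sum of spectra induced from proper subgroups of H.

Choose an H-representation W with $W^H=0$ that has nonzero fixed vectors for each of these subgroups. Then the Euler class $S^{-W}\wedge Y\to Y$ is null. Every sufficiently long transition map factors through a shift of it, so the tower is pro-zero. This proves the claim.

Steps 2 and 3 show that both maps
$$\partial_nI\to\lim_V\partial_nE_V\leftarrow\Theta_n^\vee$$
are equivalences on $\Phi^\Gamma$ for all $\Gamma\in\mathcal G_n$. Smashing with $E\mathcal G_{n+}$ proves Theorem C. ∎

## 9. Convergence

### 9.1. The identity component is a torus

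Let the identity component $\mathbb T$ of G be a torus of rank d≥0. Call F *geometric* if each $F^H$ inverts the maps that are equivalences on H-fixed points.

**Proposition 9.1.** *If F is geometric and ordinarily m-excisive, with m≥1, then $F\simeq\lim_nP_nF$.*

*Proof.* Every subgroup of G satisfies the same hypothesis, so it suffices to treat G-fixed points. We interleave the tower with a second one that is constant at G.

Let $Z_j\subset\mathbb T$ be the subgroup of $2^j$-torsion points. These are finite normal subgroups of G, and their union is dense in $\mathbb T$. If $\mathbb T\not\subset K$, put $K^+=KZ_{j+1}$, where j is maximal with $Z_j\subset K$. Otherwise put $K^+=K$. The operation $K\mapsto K^+$ is monotone and commutes with conjugation. It satisfies
$$|K^+/K|\le2^d,\qquad Z_j\subset K\ \Rightarrow\ Z_{j+1}\subset K^+ .$$

Fix $n\ge|G/\mathbb T|$. Define families and localizations by
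$$\mathcal F_H=\{K\le H:\ |H/(H\cap K^+)|>n\},\qquad q_H\varphi(X)=\varphi(\widetilde E\mathcal F_H\wedge X).$$
Each $q_H$ is left exact. A map is $q_H$-local exactly when it gives a cartesian square on every attachment of a cell with isotropy in $\mathcal F_H$. Let Q be the localization given by Proposition 4.1. We prove three claims.

**(i) F→QF is an n-equivalence.** If |H/K|≤n, then $K\notin\mathcal F_H$, so $c_K\simeq\widetilde E\mathcal F_H\wedge c_K$. By Lemma 3.3, every $q_H$-equivalence is therefore a $p_n$-equivalence.

**(ii) QF is N-excisive for $N=2^dmn$.** By (1) and induction on H, both $(QF)^H$ and $M_HQF$ are ordinarily m-excisive. This handles cell cubes with more than m cells. Any other cell cube of weight >N has a cell with $|H/K|>2^dn$. Then $K\in\mathcal F_H$, so $(QF)^H\to M_HQF$ is cartesian along every edge in that direction.

**(iii) $F^G\to(QF)^G$ is an equivalence.** Call a functor on $\mathcal W_H$ *j-blind* if it inverts every attachment of a cell whose isotropy does not contain $Z_j$. Call a G-functor j-blind if all its fixed-point functors are. This property is preserved by limits, by precomposition with restriction, and by $q_H$. By (1), it is preserved by Q.

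Let $F_j=\widetilde E\{K:Z_j\not\subset K\}\wedge F$. Thus $F_j^H=F^H$ if $Z_j\subset H$, and $F_j^H=*$ otherwise. We have $F_0=F$. Since F is geometric, both $F_j$ and $F_{j+1}$ are j-blind.

Put $Z=Z_{j+1}$, let $Z\subset H$, and let B be any Q-local, j-blind G-functor. Define
$$M_H^ZB=\mathrm{Map}_*^H(E\{L\le H:LZ\ne H\}_+,B).$$
This universal space is inflated from H/Z. So $M_H^ZB$ depends only on the $B^L$ with $Z\subset L\subsetneq H$. We claim that $B^H\to M^Z_HB$ is $q_H$-local.

There are finitely many L with LZ=H, since they all contain the identity component of H. Adjoin their conjugacy classes to the family one at a time. This writes our map as a finite composite of base changes of the maps $(B^L\to M_LB)^{hW_HL}$.

An H-cell with isotropy in $\mathcal F_H$ restricts to L-cells with isotropy groups $K\in\mathcal F_H$. There are two cases.

* If $Z_j\not\subset K$, then both $B^L$ and $M_LB$ invert the attachment.
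* If $Z_j\subset K$, then $Z\subset K^+$, so L acts transitively on $H/(H\cap K^+)$. Hence $K\in\mathcal F_L$, and $B^L\to M_LB$ is cartesian on the attachment.

This proves the claim.

For every $H\supset Z$, the map $(QF_j)^H\to(QF_{j+1})^H$ is a $q_H$-equivalence. By the claim and induction on such H, it is an equivalence. Hence $(QF)^G\simeq(QF_j)^G$ is j-blind for every j.

Since $n\ge|G/\mathbb T|$, no member of $\mathcal F_G$ contains $\mathbb T$. So each member fails to contain some $Z_j$, and $(QF)^G$ is $q_G$-local. The functor $F^G$ is also $q_G$-local, because F is geometric. The $q_G$-equivalence between them is therefore an equivalence. This proves (iii).

By (i) and (ii), the tower map factors under F as $P_NF\to QF\to P_nF$. Repeat this along a cofinal sequence of n. By (iii), the tower $(P_nF)^G$ is interleaved with the constant tower $F^G$. ∎

The map $I\to P_m^{ord}I$ is an m-equivalence, and $P_m^{ord}I$ is geometric. Therefore
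$$\lim_nP_nI\simeq\lim_n\lim_mP_nP^{ord}_mI\simeq\lim_mP^{ord}_mI .$$
On H-fixed points, the last tower is the ordinary Goodwillie tower of $X^H$. It converges when $X^H$ is simply connected [G]. This proves the first half of Theorem D.

### 9.2. The identity component is not a torus

In this case G contains a subgroup H isomorphic to SO(3) or SU(2). Write $\mathcal P=\mathcal P_H$.

Let X be a finite pointed H-complex with $X^H=*$. Every proper subgroup of H has infinite index. So the inclusion of X into its cone attaches only cells of infinite weight. For any n-excisive F, it follows that $F(X)\simeq\mathrm{Map}_*(E\mathcal P_+,F(X))$ as H-spaces. Hence, for all k,
$$\mathrm{Map}^H_*\big(S^k\wedge\widetilde E\mathcal P,\ \lim_nP_nI(X)\big)\simeq * .\tag{9}$$
It suffices to find a finite G-complex X with $X^H=*$ that receives an essential H-map from $S^k\wedge\widetilde E\mathcal P$.

The Burnside ring $\pi_0^H\mathbb S$ contains an idempotent e of degree 1 at H and degree 0 at every proper subgroup [tD]. For SO(3) it is given by
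$$1-e=[H/O(2)]+[H/S_4]+[H/A_5]-[H/A_4]-[H/D_4]-[H/D_5]-2[H/D_3],$$
where $D_m$ has order 2m and $[H/L]$ has degree $\chi((H/L)^K)$ at K. For SU(2), inflate this element.

Represent e by a map $S^V\to S^V$, with $k=\dim V^H\ge2$ as large as we like. Its mapping telescope has contractible fixed sets at proper subgroups, and has H-fixed set equivalent to $S^k$. So $S^k\wedge\widetilde E\mathcal P$ has a finite-dimensional model with finitely many orbit types.

The connecting map
$$\beta:S^k\wedge\widetilde E\mathcal P\to S^{k+1}\wedge E\mathcal P_+$$
is essential. Otherwise the identity of its target would factor through $S^{k+1}$. But every H-map from $S^{k+1}$ to that target is constant, and the target is not contractible.

Choose a representation W with $W^H=0$ such that $S(W)^K$ is highly connected for each proper isotropy group K of the telescope. By obstruction theory, β lifts to $S^{k+1}\wedge S(W)_+$. Put
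$$X=S^{k+1}\wedge(G\times_HS(W))_+ .$$
This is a finite G-complex with k-connected fixed sets, and $X^H=*$.

The space $G\times_HS(W)$ has no H-fixed points, so it maps H-equivariantly to $E\mathcal P$. Hence β factors through X. This gives an essential H-map $S^k\wedge\widetilde E\mathcal P\to X$. By (9), the map $X\to\lim_nP_nI(X)$ is not a G-equivalence. This completes the proof of Theorem D. ∎
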